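\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,stmaryrd}

\newtheorem{Def}{Definition}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newenvironment{pf}{\par\noindent\textsc{Proof:} }{\hfill$\Box$\par\medskip}

\newcommand{\F}{\mathrm{F}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\Neg}{\mathit{Neg}}
\newcommand{\FTV}{\mathit{FTV}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\conv}{=_{c}}
\newcommand{\Pru}{\mathcal{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\val}{\mathit{val}}
\newcommand{\Par}{\mathit{Par}}
\newcommand{\negsub}[1]{#1[\top/X^-]}

\title{Curry-style type isomorphisms with a terminal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Lataillade characterised the type isomorphisms of Curry-style system F with binary products. He left open how a terminal type $\top$ can be added to this language, and which isomorphisms would result.

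\medskip

We give a complete axiomatisation for each of three readings of $\top$. A unit type adds only the equations of a terminal object. A greatest type also adds $\forall X.A\simeq A[\top/X]$ for $X$ occurring only negatively. A type of all terms calls for a conditional rule, which no finite set of equation schemes can replace.

\medskip

In all three cases two types are compared by pruning their hyperforests. We deduce that isomorphism is PSPACE-complete in the three calculi, and already in the calculus without $\top$.
\end{abstract}

\section{Introduction}

\paragraph{Type isomorphisms.}
Two types are isomorphic when programs can be carried from either one to the other and back without loss. Knowing the isomorphisms of a language lets one, for instance, search a library by type while ignoring the order and grouping of arguments~\cite{rittri}. For Church-style system F with products and a terminal type, the isomorphisms were determined by Di Cosmo~\cite{dicosmo}; a semantic proof is in~\cite{lat1}. The Curry-style calculus, whose terms carry no types, has more of them. They were determined by de Lataillade~\cite{lat2} for the language with binary products, in terms of the following notion.

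\begin{Def}[polarity]
An occurrence of a variable in a type is \textbf{positive} if it lies to the left of an even number of arrows, and \textbf{negative} otherwise. The sets of variables with a free positive, resp.\ negative, occurrence in $A$ are $\Pos_A$ and $\Neg_A$. Their union is $\FTV(A)$.
\end{Def}

His main theorem says that the isomorphisms are generated by eight equations:
\begin{align*}
&(1)\quad A\times B\simeq B\times A &&(5)\quad \forall X.\forall Y.A\simeq\forall Y.\forall X.A\\
&(2)\quad A\times(B\times C)\simeq(A\times B)\times C &&(6)\quad A\to\forall X.B\simeq\forall X.(A\to B)\quad\text{if }X\notin\FTV(A)\\
&(3)\quad A\to(B\to C)\simeq(A\times B)\to C &&(7)\quad \forall X.(A\times B)\simeq(\forall X.A)\times(\forall X.B)\\
&(4)\quad A\to(B\times C)\simeq(A\to B)\times(A\to C) &&(8)\quad \forall X.A\simeq A[\forall Y.Y/X]\quad\text{if }X\notin\Neg_A
\end{align*}

\paragraph{The terminal type.}
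That theorem does not cover $\top$, and its proof depends on games being non-empty. The conclusion of~\cite{lat2} asks whether the rule ``$t=\star$ when $t:\top$'' can be adapted to the Curry-style setting at all. It also points out that an empty game would create isomorphisms such as $\forall X.(X\to\bot)\cong\bot$, and asks for their characterisation and for a matching syntax.

Since the rule mentions a type, equality has to become a typed judgement. We take the least typed congruence that contains this rule and untyped conversion (figure~\ref{fig}). It remains to decide which terms have type $\top$, and there are three familiar choices. In $\F_1$, $\top$ is a \emph{unit type}, introduced by $\star$. In $\F_2$ it is a \emph{greatest type}, like $\mathit{Top}$ in $\F_{<:}$~\cite{cmms}. In $\F_3$ it is a \emph{universal type}, like $\omega$ in intersection type systems~\cite{bcd}. As in~\cite{lat2}, $\bot$ is a constant with no rule of its own.

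\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Grammars:}
\[A::=X\mid\bot\mid\top\mid A\to A\mid A\times A\mid\forall X.A\qquad\quad
t::=x\mid\star\mid\lambda x.t\mid tt\mid\langle t,t\rangle\mid\pi_1t\mid\pi_2t\]
\textbf{Typing rules:}
\[\frac{(x:A)\in\Gamma}{\Gamma\vdash x:A}\qquad
\frac{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x.t:A\to B}\qquad
\frac{\Gamma\vdash t:A\to B\quad\Gamma\vdash u:A}{\Gamma\vdash tu:B}\qquad
\frac{\Gamma\vdash t:A\quad\Gamma\vdash u:B}{\Gamma\vdash\langle t,u\rangle:A\times B}\]
\[\frac{\Gamma\vdash t:A_1\times A_2}{\Gamma\vdash\pi_it:A_i}\qquad
\frac{\Gamma\vdash t:A\quad X\notin\FTV(\Gamma)}{\Gamma\vdash t:\forall X.A}\qquad
\frac{\Gamma\vdash t:\forall X.A}{\Gamma\vdash t:A[B/X]}\]
\[\frac{}{\Gamma\vdash\star:\top}\ (\F_1,\F_2,\F_3)\qquad
\frac{\Gamma\vdash t:A}{\Gamma\vdash t:\top}\ (\F_2,\F_3)\qquad
\frac{\mathit{FV}(t)\subseteq\mathit{dom}(\Gamma)}{\Gamma\vdash t:\top}\ (\F_3)\]
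\textbf{Conversion:} $\conv$ is the congruence on untyped terms generated by
\[(\lambda x.t)u\conv t[u/x]\qquad\lambda x.tx\conv t\ \ (x\notin\mathit{FV}(t))\qquad
\pi_i\langle t_1,t_2\rangle\conv t_i\qquad\langle\pi_1t,\pi_2t\rangle\conv t\]
\textbf{Equality:} $\Gamma\vdash t=u:A$ is generated by symmetry, transitivity, the two rules
\[\frac{\Gamma\vdash t:A\quad\Gamma\vdash u:A\quad t\conv u}{\Gamma\vdash t=u:A}\ (\mathit{conv})\qquad\quad
\frac{\Gamma\vdash t:\top}{\Gamma\vdash t=\star:\top}\ (\top)\]
and the two-sided versions of the typing rules for $\to$, $\times$ and $\forall$. For example, $\Gamma\vdash t=t':A\to B$ and $\Gamma\vdash u=u':A$ give $\Gamma\vdash tu=t'u':B$.

\medskip
\textbf{Type isomorphism:} $A\cong_kB$ if, in $\F_k$, there are $\vdash t:A\to B$ and $\vdash u:B\to A$ with
\[\vdash\lambda x.u(tx)=\lambda x.x:A\to A\qquad\text{and}\qquad\vdash\lambda x.t(ux)=\lambda x.x:B\to B.\]
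\end{minipage}}
\caption{The calculi $\F_1$, $\F_2$ and $\F_3$}\label{fig}
\end{figure}

The three calculi have different isomorphisms. Let $\simeq_1$ be the congruence generated by (1)--(8) and
\[(9)\quad A\times\top\simeq A\qquad\qquad(10)\quad\top\to A\simeq A\qquad\qquad(11)\quad A\to\top\simeq\top.\]
Let $\simeq_2$ be generated by (1)--(11) and the mirror image of (8):
\[(12)\quad\forall X.A\simeq A[\top/X]\qquad\text{if }X\notin\Pos_A.\]
Write $\negsub{A}$ for the result of replacing only the negative free occurrences of $X$ by $\top$. Let $\simeq_3$ be the least congruence that contains (1)--(11) and is closed under the following rule, of which (12) is a special case:
\[(13)\quad\frac{\negsub{A}\simeq B\qquad X\notin\FTV(B)}{\forall X.A\simeq B}\]

We prove that \emph{$A\cong_kB$ if and only if $A\simeq_kB$}, for $k=1,2,3$ (theorem~\ref{char}). In particular, the example $\forall X.(X\to\bot)\cong\bot$ holds in $\F_2$ and $\F_3$ but not in $\F_1$, and $\forall X.((X\to X)\to\bot)\cong\bot$ holds only in $\F_3$. The theorem of~\cite{lat2}, which we do not use, follows as the $\top$-free part of the case $k=1$. We then show that rule (13) cannot be replaced by finitely many schemes in the style of (1)--(12) (theorem~\ref{nofinite}). Finally, isomorphism is PSPACE-complete, with or without $\top$ (theorem~\ref{pspace}).

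Some of these equations have appeared in other settings. An equation of the form (8) occurs in Tiuryn's axiomatisation of bicoercibility~\cite{tiuryn}. Isomorphisms in the spirit of (12) occur in the study of $\F_{<:}$~\cite{cmms}, and (12) is an instance of the Yoneda isomorphisms of Pistone and Tranchini~\cite{yoneda}, which rest on dinaturality. As for complexity, Basin~\cite{basin} showed that equality modulo associativity, commutativity and permutation of binders is equivalent to graph isomorphism. Our lower bound exploits in addition the distributive law (4) and equation (8).

\paragraph{The model.}
In the presence of $\top$, a term can be equal to the identity at some type without being convertible to it. The main step is to prune each type until this can no longer be observed in a certain untyped model. Mutually inverse terms can then be analysed in that model.

We represent types by hyperforests, which come from Hughes~\cite{hughes}, and compare them by the Curry-isomorphisms of~\cite{lat2}. In place of games we use a domain of functions on stacks, as in continuation semantics~\cite{sr}. Variables denote elements that record their arguments, as in normalisation by evaluation~\cite{bs}, and pairing commutes with application, as in St{\o}vring's calculus~\cite{stovring}. The analysis of inverse terms goes back to Dezani's hereditary permutations~\cite{dezani}. Our simultaneous descent through two inverse terms is close to the one Altenkirch gives for simple types~\cite{alt}.

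\section{General definitions}

We use freely the weakening and substitution properties of the calculi. Each $\cong_k$ is a congruence: isomorphisms compose, they lift through $\to$ and $\times$ in the usual way, and an isomorphism $t:A\to B$ gives $\lambda x.tx:(\forall X.A)\to(\forall X.B)$. Clearly $\cong_1\;\subseteq\;\cong_2\;\subseteq\;\cong_3$.

\subsection{Church-style terms}

A \textbf{Church term} of $\F_k$ is an explicitly typed term of system F with products, in which $\top$ is an uninterpreted atom and the following constants are available:
\begin{itemize}
\item for every $k$, the constant $\star:\top$;
\item for $k=2$, a constant $\kappa:\forall X.(X\to\top)$;
\item for $k=3$, a constant $\kappa^n_t:\forall X_1\dots X_n.(X_1\to\dots\to X_n\to\top)$ for each closed untyped term $t$ and each $n\geq0$.
\end{itemize}
The \textbf{erasure} $|M|$ deletes the types from $M$, and replaces $\kappa$ by $\lambda x.x$ and $\kappa^n_t$ by $t$. A Church term is \textbf{plain} if $\star$ is its only constant.

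\begin{Lem}\label{chain}
\begin{enumerate}
\item If $\Gamma\vdash t:A$ in $\F_k$, then $\Gamma\vdash t=|M|:A$ for some plain $M$ of type $A$ in $\Gamma$.
\item If $\Gamma\vdash t=u:A$ in $\F_k$, there are Church terms $M_0,\dots,M_r$ of $\F_k$, of type $A$ in $\Gamma$, such that $|M_0|\conv t$ and $|M_r|\conv u$, and such that two consecutive terms either have convertible erasures or differ by the replacement of one subterm of type $\top$.
\end{enumerate}
\end{Lem}

\begin{pf}
For the first point, annotate the derivation, putting $\star$ wherever $\top$ is introduced, and use $(\top)$.

For the second, note that the constants can mimic the introduction rules of $\top$. Hence a typed term is convertible to the erasure of a Church term of the same type. This deals with $(\mathit{conv})$ and $(\top)$. Symmetry reverses a sequence and transitivity concatenates two. A congruence rule puts the sequences in context, one premise after the other.
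\end{pf}

\subsection{Long normal terms and their branches}

The \textbf{atoms} are the type variables, $\bot$ and $\top$. \textbf{Long normal} terms $L$ and \textbf{neutral} terms $R$ are the Church terms given by
\[L::=\lambda x^A.L\mid\Lambda X.L\mid\langle L,L\rangle\mid R\ \text{ (of atomic type)}\qquad\quad
R::=z\mid R\,L\mid R\{A\}\mid\pi_iR\]
where the \textbf{head} $z$ is a variable or a constant. System F is strongly normalising~\cite{glt}; products can be encoded and constants treated as variables. By normalising and then $\eta$-expanding, every Church term has a long normal form with the same type and a convertible erasure. This form is plain if the term is.

Let $\WW=\{1,2\}^\omega$. A word $\alpha\in\WW$ selects a \textbf{branch} of a long normal term, as follows. Go down through abstractions and type abstractions. At a pair, enter the component named by the next letter of $\alpha$. In $\F_2$, also pass from $\kappa\{A\}L'$ to $L'$. The branch ends at a neutral term $R$. Its \textbf{profile} is $(p,v,z,q,w)$, where:
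\begin{itemize}
\item $p$ is the number of term abstractions crossed, and $v$ is the prefix of $\alpha$ that was read;
\item $z$ is the head of $R$ and $q$ is its number of term arguments;
\item $w$ lists the indices of the projections applied to the head, innermost first.
\end{itemize}

\section{The untyped model}

Let $\mathit{Var}$ be the set of term variables, and order $\mathit{Var}$ and $\WW$ discretely. Recursive equations given by locally continuous functors can be solved in pointed cpos~\cite{sp}. So there is a pointed cpo
\[\DD\;\cong\;[\,\WW\times\DD^\omega\to(\mathit{Var}\times\WW\times\DD^\omega)_\Omega\,],\]
where the brackets denote continuous functions and the subscript adds a least element $\Omega$. We also write $\Omega$ for the least element of $\DD$. We write $e\,s$ for the stack $s\in\DD^\omega$ with $e$ pushed on top.

Since $\DD^\omega\cong\DD\times\DD^\omega$ and $\WW\cong\WW+\WW$, the formulas
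\[(d\cdot e)(\alpha,s)=d(\alpha,e\,s)\qquad\qquad(\pi_id)(\alpha,s)=d(i\alpha,s)\]
define isomorphisms $\DD\cong[\DD\to\DD]$ and $\DD\cong\DD\times\DD$. Untyped terms therefore have the usual interpretation $\sem{t}\rho\in\DD$ in an environment $\rho$, and it is invariant under $\conv$. We put $\sem{\star}\rho=\Omega$ and $\sem{M}=\sem{\,|M|\,}$. An equation $\sem t=\sem u$ is meant for all environments. Rule $(\top)$ is \emph{not} valid in this model.

For each variable $x$, define $\hat x\in\DD$ by $\hat x(\alpha,s)=(x,\alpha,s)$. These elements are pairwise distinct.

Suppose that $\alpha=v\alpha'$ selects in $L$ a branch of profile $(p,v,z,q,w)$, where $z$ is a variable or $\star$. Let $y_1,\dots,y_p$ be the variables abstracted along the branch, and $L_1,\dots,L_q$ the arguments of $z$. Unfolding the definitions gives
\begin{equation}\tag{E}\label{eval}
\sem L\rho\,(\alpha,s)=\sem z\rho'\,\bigl(w\alpha',\ \sem{L_1}\rho'\cdots\sem{L_q}\rho'\ s_{p+1}s_{p+2}\cdots\bigr),
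\qquad\rho'=\rho[y_1\mapsto s_1,\dots,y_p\mapsto s_p].
\end{equation}
Thus the branch shifts the tail of $\alpha$ by $|v|-|w|$ places and the tail of $s$ by $p-q$ places. Call $(\alpha,s)$ \textbf{generic} if $\alpha$ is not eventually periodic and the entries of $s$ are pairwise distinct. No non-zero shift preserves the tail of either component of a generic pair.

\section{Hyperforests}

\subsection{From types to hyperforests}

\begin{Def}[hyperforest]
A \textbf{hyperforest} is a finite forest in which each node $n$ has a label $\ell(n)$, which is a type variable or $\bot$, and a finite set $\vec X_n$ of variables \textbf{bound} at $n$. A variable is bound at no more than one node, its \textbf{binder}. Its \textbf{occurrences}, the nodes it labels, must then lie in the subtree of the binder. Bound variables may be renamed.

A node is \textbf{free} if its label is not bound. Otherwise it is \textbf{positive} or \textbf{negative} according as its distance to the binder of its label is even or odd. A bound variable is \textbf{active} if it has a negative occurrence.
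\end{Def}

Roots have depth $0$, and $\deg n$ is the number of children of $n$. A subtree is itself a hyperforest, in which the variables bound higher up are free. A node $n$ with children $n_1,\dots,n_r$ stands for the type
\[\tau_n=\forall\vec X_n.(\tau_{n_1}\to\dots\to\tau_{n_r}\to\ell(n)).\]
The type $\tau(H)$ is the product of the $\tau_n$ over the roots of $H$; it is $\top$ if $H$ is empty. The order of children, roots and bound variables does not matter up to $\simeq_1$.

Conversely, a type $A$ has a hyperforest $H_A$:
\begin{itemize}
\item $H_\top$ is empty, and $H_X$ and $H_\bot$ have one node;
\item $H_{A\times B}$ is the disjoint union of $H_A$ and $H_B$;
\item $H_{A\to B}$ is $H_B$ with a fresh copy of $H_A$ attached under each root;
\item $H_{\forall X.A}$ is $H_A$ with a separate copy of $X$ bound at each root.
\end{itemize}
Replacing an occurrence of a variable in $A$ by $\top$ deletes from $H_A$ the corresponding nodes and their descendants.

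\begin{Def}[Curry-isomorphism, after \cite{lat2}]
We write $H\approx H'$ if there is an isomorphism of forests $f:H\to H'$ such that both $f$ and its inverse have these properties:
\begin{itemize}
\item a free node is sent to a free node with the same label;
\item the occurrences of an active variable bound at $m$ are sent onto the occurrences of a variable bound at the image of $m$.
\end{itemize}
\end{Def}

\begin{Lem}\label{forest}
We have $A\simeq_1\tau(H_A)$, and $H\approx H'$ implies $\tau(H)\simeq_1\tau(H')$. For $\top$-free types and non-empty hyperforests, equations (1)--(8) suffice.
\end{Lem}

\begin{pf}
The first statement is an induction on $A$. We distribute $\to$ and $\forall$ over products, curry, pull quantifiers out with (6), and remove $\top$ with (8)--(11).

For the second, use (5) and (8) to eliminate each inactive variable. By (6), each of its occurrences then carries a new variable, bound at that very node and occurring nowhere else. After this, $H$ and $H'$ differ only in ordering and in the names of bound variables.
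\end{pf}

\subsection{Pruning}

\begin{Def}[pruning]
For a set $S$ of nodes of $H$, let $\Phi(S)$ be the set of nodes $n$ such that:
\begin{itemize}
\item $n$ is a root, or its parent is in $S$;
\item if $n$ is negative, then $\ell(n)$ has a positive occurrence in $S$.
\end{itemize}
The operator $\Phi$ is monotone. We put $\Pru_1(H)=H$. We define $\Pru_2(H)$ and $\Pru_3(H)$ as the restrictions of $H$ to the \textbf{greatest} and the \textbf{least} fixed point of $\Phi$, respectively.

The nodes of the least fixed point are called \textbf{live}. A bound variable is \textbf{dead} if it has no live positive occurrence.
\end{Def}

The following facts are immediate. Each $\Pru_k$ is idempotent. We have $\Pru_2(H)=H$ iff every active variable has a positive occurrence. Roots are live, and no live node is labelled by a dead variable. A non-live node with a live parent is a negative occurrence of a dead variable.

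\paragraph{Example:} Consider
\[Z_n=\forall X_1\dots X_n.\bigl((X_1\to X_2)\to(X_2\to X_3)\to\dots\to(X_n\to X_1)\to\bot\bigr).\]
The root of $H_{Z_n}$ binds all the $X_i$. For each $i$ modulo $n$, it has a negative child $X_{i+1}$, which has a positive child $X_i$. Here $\Pru_2$ keeps every node, while $\Pru_3$ keeps only the root.

\begin{Lem}\label{rule}
Let $T$ be a tree with $X$ bound at its root. Let $T'$ be obtained by deleting the negative occurrences of $X$ with their descendants, and making $X$ free. Then $X$ is dead in $T$ iff it does not occur in $\Pru_3(T')$. In that case $T$ and $T'$ have the same live nodes, and $\Pru_3(T)\approx\Pru_3(T')$.
\end{Lem}

\begin{pf}
Compare the iterates $\Phi^r(\emptyset)$ in $T$ and in $T'$. If they agree and contain no occurrence of $X$, the next iterates agree too, since no negative occurrence of $X$ can be added in $T$. So either the two sequences reach a positive occurrence of $X$ at the same step, or they coincide and never meet $X$.
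\end{pf}

\begin{Lem}\label{derive}
For $k=1,2,3$ we have $\tau(H)\simeq_k\tau(\Pru_k(H))$.
\end{Lem}

\begin{pf}
The case $k=1$ is trivial.

Let $k=2$. If an active variable has no positive occurrence, equation (12) and lemma~\ref{forest} let us delete its occurrences with their descendants. These nodes belong to no fixed point of $\Phi$, and deleting them does not change the fixed points. Repeating this, we reach $\Pru_2(H)$ up to vacuous quantifiers.

Let $k=3$. We argue by induction on the number of bound variables. If none is dead, all nodes are live and there is nothing to prove. Otherwise choose a dead variable $X$ whose binder $m$ has minimal depth. No variable bound strictly above $m$ is dead, and so $m$ is live. It follows that a node of the subtree $T$ at $m$ is live in $H$ iff it is live in $T$. In particular $X$ is dead in $T$.

Write $\tau_m\simeq_1\forall X.C$ by moving $X$ to the front. The hyperforest of $\negsub C$ is the tree $T'$ of lemma~\ref{rule}. By lemma~\ref{forest} and induction, $\negsub C\simeq_3\tau(\Pru_3(T'))$, and $X$ does not occur in the latter type. Rule (13) gives $\tau_m\simeq_3\tau(\Pru_3(T'))$. Replacing $T$ by $\Pru_3(T')$ in $H$ removes only non-live nodes and dead variables, among them $X$. We conclude by induction and lemma~\ref{forest}.
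\end{pf}

\section{Type isomorphisms}

\subsection{Pruning is an isomorphism}

\begin{Lem}\label{sound}
For $k=1,2$, $A\simeq_kB$ implies $A\cong_kB$.
\end{Lem}

\begin{pf}
Equations (1)--(7) and (9)--(11) are realised by the erasures of their usual Church-style witnesses~\cite{dicosmo}, with $(\top)$ used for the last three.

For (8) and (12), suppose that $x:C\vdash x:C'$. An induction on $A$ yields $\eta$-expansions $e\conv x$ such that
\[x:A[C/X]\vdash e:A[C'/X]\ \text{ if }X\notin\Neg_A,\qquad x:A[C'/X]\vdash e:A[C/X]\ \text{ if }X\notin\Pos_A.\]
Take $(C,C')=(\forall Y.Y,\,X)$ for (8), and $(C,C')=(X,\top)$ in $\F_2$ for (12). Generalising $X$, we get a map from the right-hand side of the equation to $\forall X.A$. Instantiation gives a map in the other direction. Both maps are convertible to $\lambda x.x$.
\end{pf}

\begin{Lem}\label{prune}
For every hyperforest $H$ we have $\tau(H)\cong_3\tau(\Pru_3(H))$.
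\end{Lem}

\begin{pf}
For a live node $n$, let $\tau'_n$ be its type in $\Pru_3(H)$. For any node $n$, let $\theta^+_n$ (resp.\ $\theta^-_n$) substitute $\top$ for the dead variables bound strictly above $n$ at even (resp.\ odd) distance. If $m$ is a child of $n$, then $\theta^+_m=\theta^-_n$, and $\theta^-_m$ is $\theta^+_n$ extended to the dead variables bound at $n$.

For $n$ live, with $m$ ranging over its children, define
\[r_n(x)=\lambda(y_m)_{m\text{ live}}.\,x\,(a_m)_m\qquad
s_n(x)=\lambda(y_m)_m.\,x\,(r_m(y_m))_{m\text{ live}}\qquad
i_n(x)=\lambda(y_m)_m.\,x\,(i_m(y_m))_m.\]
If $m$ is live, $a_m=s_m(y_m)$. If not, $a_m=\lambda\vec z.\star$ and $i_m(y)=\lambda\vec z.\,y\vec z$, with $\deg m$ abstractions. By induction, $i_n(x)\conv x$ and $r_n(s_n(x))\conv x$. We show, by induction from the leaves, that
\[x:\tau_n\theta^+_n\vdash r_n(x):\tau'_n\qquad
x:\tau'_n\vdash s_n(x):\tau_n\theta^-_n\qquad
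x:\tau_n\theta^+_n\vdash s_n(r_n(x))=i_n(x):\tau_n\theta^-_n.\]
None of the substitutions affects $\ell(n)$, which is not dead.

For the first judgement, instantiate in the type of $x$ the dead variables of $\vec X_n$ by $\top$, and the others by themselves. Then $x$ expects arguments of types $\tau_m\theta^-_m$. If $m$ is live, $a_m$ has this type by induction. If not, $m$ is a negative occurrence of a dead variable, so $\tau_m\theta^-_m$ ends in $\top$, and again $a_m$ has this type.

For the second judgement, $y_m$ has type $\tau_m\theta^-_n=\tau_m\theta^+_m$, so the induction hypothesis applies.

For the third, $s_n(r_n(x))$ converts to $\lambda(y_m)_m.\,x\,(a'_m)_m$, where $a'_m$ is $s_m(r_m(y_m))$ if $m$ is live and $\lambda\vec z.\star$ otherwise. Instantiate $x$ as before. Then $a'_m=i_m(y_m)$ holds at type $\tau_m\theta^-_m$. For live $m$ this is the induction hypothesis. For other $m$ it follows from $(\top)$, because $y_m\vec z:\top$ in $\F_3$.

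At a root both substitutions are empty, so $r_n$ and $s_n$ give $\tau_n\cong_3\tau'_n$.
\end{pf}

\subsection{Isomorphisms in the model}

We attach a term variable $x_n$ to each node $n$, and let $\Gamma_H$ be the context of the $x_a:\tau_a$ for $a$ a root of $H$. The first proposition says that on a pruned type, rule $(\top)$ makes nothing new equal to the identity. The second analyses terms that are inverse in $\DD$. They are proved in appendices~\ref{apprigid} and~\ref{appinverse}.

\begin{Prop}[rigidity]\label{rigid}
Suppose that $\Pru_k(H)=H$, and let $a$ be a root of $H$. If $\Gamma_H\vdash t=x_a:\tau_a$ in $\F_k$, then $\sem t=\sem{x_a}$.
\end{Prop}

\begin{Prop}[inversion]\label{inverse}
Let $a$ and $b$ range over the roots of $H$ and $H'$. Let $\Gamma_H\vdash M_b:\tau_b$ and $\Gamma_{H'}\vdash N_a:\tau_a$ be plain long normal terms such that, for all $a$ and $b$,
\[\sem{N_a[M_{b'}/x_{b'}]_{b'}}=\sem{x_a}\qquad\text{and}\qquad\sem{M_b[N_{a'}/x_{a'}]_{a'}}=\sem{x_b}.\]
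Then $H\approx H'$.
\end{Prop}

\begin{Th}\label{key}
If $A\cong_kB$, then $\Pru_k(H_A)\approx\Pru_k(H_B)$.
\end{Th}

\begin{pf}
Put $H=\Pru_k(H_A)$ and $H'=\Pru_k(H_B)$. By lemmas~\ref{forest} and~\ref{derive}--\ref{prune}, $\tau(H)\cong_k\tau(H')$. By lemma~\ref{chain}, this isomorphism is realised by the erasures of plain terms $M$ and $N$.

Let $\vec x$ be the tuple of the $x_a$, or $\star$ if $H$ is empty, and write $\mathit{pr}$ for the iterated projections. Let $M_b$ be a long normal form of $\mathit{pr}_b(M\vec x)$, and define $N_a$ symmetrically. The erasure of $N_a[M_b/x_b]_b$ converts to
\[\mathit{pr}_a\bigl(|N|\,\langle\mathit{pr}_b(|M|\vec x)\rangle_b\bigr).\]
The inner tuple is provably equal to $|M|\vec x$: by surjective pairing if $H'$ is non-empty, and by $(\top)$ otherwise. So the displayed term is provably equal to $x_a$, and it denotes $\sem{x_a}$ by proposition~\ref{rigid}. The same holds in the other direction, and proposition~\ref{inverse} applies.
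\end{pf}

\subsection{Characterisation of the isomorphisms}

\begin{Th}\label{char}
For $k=1,2,3$ and all types $A$ and $B$, the following are equivalent:
\[\text{(i) }A\cong_kB\qquad\qquad\text{(ii) }A\simeq_kB\qquad\qquad\text{(iii) }\Pru_k(H_A)\approx\Pru_k(H_B).\]
\end{Th}

\begin{pf}
Theorem~\ref{key} shows that (i) implies (iii). Lemmas~\ref{forest} and~\ref{derive} show that (iii) implies (ii). For $k=1,2$, lemma~\ref{sound} closes the circle.

For $k=3$, lemmas~\ref{forest}, \ref{sound} and~\ref{prune} show that (iii) implies (i). It remains to see that $\cong_3$ is closed under rule (13). Suppose that $\negsub A\cong_3B$ and $X\notin\FTV(B)$. By theorem~\ref{key}, $\Pru_3(H_{\negsub A})\approx\Pru_3(H_B)$, so $X$ does not occur in $\Pru_3(H_{\negsub A})$. Applying lemma~\ref{rule} to each tree of $H_{\forall X.A}$ gives $\Pru_3(H_{\forall X.A})\approx\Pru_3(H_B)$. Hence $\forall X.A\cong_3B$.
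\end{pf}

\begin{Cor}[de Lataillade~\cite{lat2}]\label{old}
In the calculus without $\top$, with conversion as equality, two types are isomorphic iff they are equal modulo (1)--(8), iff they are isomorphic in $\F_1$.
\end{Cor}

\begin{pf}
An isomorphism of that calculus is an isomorphism of $\F_1$. An isomorphism of $\F_1$ between $\top$-free types gives a derivation from (1)--(8), by theorem~\ref{key} and lemma~\ref{forest}. The witnesses of (1)--(8) in lemma~\ref{sound} do not use $\top$.
\end{pf}

\section{Axiomatisability and complexity}

\subsection{Finitely many equations do not suffice for $\F_3$}

A \textbf{scheme} is an equation between two expressions built from metavariables, type constructors, quantifiers and substitutions $e[e'/X]$. It may have side conditions $X\notin\Pos_A$ or $X\notin\Neg_A$, where $A$ is a metavariable. An \textbf{instance} replaces the metavariables by types that satisfy the side conditions; the quantifiers of the scheme may capture their variables. Equations (1)--(12) are schemes.

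\begin{Th}\label{nofinite}
No finite set of schemes generates the congruence $\cong_3$. More precisely, $Z_n\cong_3\bot$ cannot be derived from schemes valid in $\F_3$ that are each written with fewer than $n$ quantifiers.
\end{Th}

\begin{pf}
The isomorphism holds by theorem~\ref{char}. Say that a hyperforest has an \emph{$n$-cycle} if some root binds distinct variables $X_1,\dots,X_n$ and has, for each $i$ modulo $n$, a child $X_{i+1}$ with a child $X_i$. Then $H_{Z_n}$ has an $n$-cycle and $H_\bot$ has none. Let $A$ be rewritten to $B$ by one instance of a scheme as in the statement, in either direction and in any context. It suffices to show that if $H_A$ has an $n$-cycle, so does $H_B$.

Take a fresh variable $W$. In the context and in the values of the metavariables, replace every subformula $\forall X.C$ by $\forall X.((X\to W)\to C)$. Leave the quantifiers written in the scheme unchanged. The side conditions still hold, so we get another step, from $A^+$ to $B^+$, and $A^+\cong_3B^+$. We recover $H_A$ and $H_B$ from $H_{A^+}$ and $H_{B^+}$ by deleting the nodes labelled $W$ with their descendants.

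The variables $X_i$ of the cycle come from $n$ quantifiers on a single branch of the syntax tree of $A$. A quantifier written in the scheme contributes at most once to a branch, even after the substitutions are carried out. So some $X_j$ comes from a modified quantifier. In $H_{A^+}$ it has a live positive occurrence, under a child $W$ of the root. Hence the child $X_j$ of the root is live, and so is its child $X_{j-1}$. Going round the cycle, all its nodes are live.

Thus $\Pru_3(H_{A^+})$ has an $n$-cycle. The variables of a cycle are active, so by theorem~\ref{key} the hyperforest $\Pru_3(H_{B^+})$ has one too. No root is labelled $W$, so this cycle avoids the deleted nodes and lies in $H_B$.
\end{pf}

\subsection{Deciding isomorphism}

\begin{Th}\label{pspace}
Each of $\cong_1$, $\cong_2$ and $\cong_3$ is PSPACE-complete. So is isomorphism in Curry-style system F with binary products and without $\top$.
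\end{Th}

\begin{pf}
\emph{Upper bound.} The hyperforest $H_A$ may be exponentially large. However, its depth, its degrees and its sets $\vec X_n$ are bounded by the size of $A$. A node can be named by the list of leaves of $A$ that correspond to its ancestors and itself. Its label, bound variables and children can then be computed in polynomial time.

For $k=2,3$, call a variable \emph{on} if it has a positive occurrence in the relevant fixed point of $\Phi$. Let $n$ be a root or a child of a retained node. The subtree at $n$ depends on the rest of the forest only through the set $S$ of variables bound strictly above $n$ that are on. It affects the rest only through the set $\mathit{Out}(n,S)$ of variables bound strictly above $n$ to which it supplies a retained positive occurrence.

By Beki\'c's lemma~\cite{bekic}, a simultaneous least or greatest fixed point may be computed as a nested one. This gives the following recursion. If $n$ is negative and $\ell(n)\notin S$, then $n$ is not retained and $\mathit{Out}(n,S)=\emptyset$. Otherwise, for $S'\subseteq\vec X_n$, let
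\[G(S')=\{\ell(n)\mid n\text{ positive}\}\ \cup\bigcup_{m\text{ child of }n}\mathit{Out}(m,S\cup S').\]
The variables of $\vec X_n$ that are on form the greatest ($k=2$) or least ($k=3$) fixed point $S_n$ of $S'\mapsto G(S')\cap\vec X_n$, which we find by iteration. Then $\mathit{Out}(n,S)=G(S_n)\setminus\vec X_n$. The recursion has polynomial depth and each call stores polynomially much. Computing the sets $S_n$ from the root down, we decide membership in $\Pru_k(H_A)$ in polynomial space. A depth-first search then tells whether a variable is active there.

Condition (iii) of theorem~\ref{char} is checked by a second recursion, applied to each possible matching of the roots. To compare two nodes, given a bijection between the active variables bound above them, try every extension to the active variables bound at them. Check the labels, and try every bijection between the children. This also takes polynomial space.

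\medskip
\emph{Lower bound.} We reduce from the truth of a formula $Q_1p_1\dots Q_np_n.\psi$, where $\psi$ is a conjunction of clauses with three literals, which is PSPACE-complete~\cite{sm}. We may assume $Q_1=\forall$. The reduction uses parity gadgets in the manner of Cai, F\"urer and Immerman~\cite{cfi}.

Put $O=\forall Y.Y$. For $L_i$ a variable, $\bot$ or $O$, define $[L_1]=L_1$ and $[L_1,\dots,L_r]=[L_2,\dots,L_r]\to L_1$. The hyperforest of this type is a path with $L_1$ at the top. A \emph{marker} is a free variable reserved for one purpose. A \emph{bit} is a pair $b=(b^0,b^1)$ of types, each a variable or $O$. For bits $b_1,\dots,b_r$, let
\[\Par(b_1,\dots,b_r)=\prod_{e_1+\dots+e_r\text{ even}}[W,b_1^{e_1},\bot,b_2^{e_2},\dots,\bot,b_r^{e_r}],\]
with a new marker $W$ at each use of $\Par$.

For $1\leq i\leq n$ and $c\in\{0,1\}$, take a variable $P_{i,c}$ and a bit $b_{i,c}$ made of two new variables. Let $\vec X_i$ list the six variables of level $i$. Put $b_{0,0}=b_{0,1}=(U,V)$, with $U$ and $V$ free. The literal ``$p_i=c$'' is represented by the bit $(P_{i,c},O)$. Define
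\[C_i(b)=\begin{cases}
\Par(b,b_{i,0},b_{i,1})&\text{if $i<n$ and }Q_{i+1}=\exists,\\
\Par(b,b_{i,0})\times\Par(b,b_{i,1})&\text{if $i<n$ and }Q_{i+1}=\forall,\\
\prod_{l_1\vee l_2\vee l_3\text{ in }\psi}\Par(b,l_1,l_2,l_3)&\text{if }i=n.
\end{cases}\]
Let $D_i$ be the product, over $c,e\in\{0,1\}$, of the paths $[W'_{i,c},P_{i,c}]$, $[W''_{i,c},b^e_{i,c}]$ and $[b^e_{i,c}]$, each taken once. Finally, let
\[T_i=\forall\vec X_i.\Bigl(\bigl(D_i\times(T_{i+1}\to\bot)\bigr)\to\prod_{c\in\{0,1\}}\bigl(([P_{i,1-c}]\times C_i(b_{i-1,c}))\to W_{i,c}\bigr)\Bigr),\]
where the factor $T_{i+1}\to\bot$ is omitted for $i=n$. All the $W$'s are markers. Let $T'_1$ be $T_1$ with $U$ and $V$ exchanged. These two types are $\top$-free and of polynomial size.

The hyperforest of $T_1$ has a \emph{main node} for each sequence $(c_1,\dots,c_i)$ with $1\le i\le n$. It has even depth, is labelled $W_{i,c_i}$, and binds its own copy of $\vec X_i$. The only negative nodes are the one-node paths. Their labels have live positive occurrences coming from $D_i$, so every $\Pru_k$ keeps all nodes. By theorem~\ref{char} and corollary~\ref{old}, it suffices to show that $H_{T_1}\approx H_{T'_1}$ iff the formula is true.

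Such a Curry-isomorphism amounts to a self-map of $H_{T_1}$ that exchanges $U$ and $V$. The markers force it to fix each main node and each active $P_{i,c}$, and to preserve each $\Par$ factor. They also force it to keep or exchange the two variables of each copy of $b_{i,c}$. Give the bit the \emph{value} $0$ in the first case and $1$ in the second; $(U,V)$ has value $1$. Conversely, a choice of values comes from a Curry-isomorphism as soon as it preserves the multiset of paths of every $\Par$ factor.

For $i<n$, a $\Par$ factor is preserved iff the values of its bits have an even sum. Now consider a clause at the main node $(c_1,\dots,c_n)$. The variable $P_{i,c}$ is inactive exactly when $c=c_i$, that is, when its literal is true. Its occurrences then cannot be told apart from those of $O$. So the factor $\Par(b,l_1,l_2,l_3)$ is preserved iff $b$ has value $0$ or one of the literals is true.

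A downward induction on $i$ now gives the following. Suppose the value of $b_{i-1,c_i}$ is given. Suitable values can be chosen at and below the main node $(c_1,\dots,c_i)$ iff the given value is $0$, or $Q_{i+1}p_{i+1}\dots Q_np_n.\psi$ holds for $p_1=c_1,\dots,p_i=c_i$. Indeed, $C_i$ passes a value $1$ on to one of the next two main nodes if $Q_{i+1}=\exists$, and to both if $Q_{i+1}=\forall$. Both roots receive the value $1$ and $Q_1=\forall$, which proves the claim.
\end{pf}

\section*{Conclusion}

A terminal type can be added to Curry-style system F once equality is typed, and the isomorphisms then depend on which terms inhabit it. With a unit type, no node of a hyperforest is redundant. With a greatest type, a negative occurrence is kept as long as its variable retains a positive one. With a universal type, this support must also be well founded, and that is why no finite set of schemes is complete.

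Our results concern the syntax. The calculus $\F_3$ is a natural counterpart of a game model with an empty game, since every untyped strategy plays on the empty game. We have not constructed that game model, and we make no claim about its isomorphisms. The other direction proposed in~\cite{lat2}, parametric isomorphisms, is also outside the scope of this paper: none of our calculi makes $\forall X.(X\to X)$ terminal.

\appendix

\section{Pruned types are rigid}\label{apprigid}

\subsection*{Links}

The following set-up serves for both appendices. Let $H$ and $H'$ be hyperforests. We assume that their bound variables are distinct from one another and from all free variables in sight. Let $L$ be a long normal term with $\Gamma_H\vdash L:\tau_b$, where $b$ is a root of $H'$. The \textbf{goals} are the nodes of $H'$ of even depth and the nodes of $H$ of odd depth. All other nodes are \textbf{hypotheses}.

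Reading $L$ from the top, we define subterms $L_g$ for some goals $g$, together with a type substitution $\val$. We start with $L_b=L$, and $\val$ fixes free variables and $\bot$. Suppose that $L_g$ is defined and has type $\tau_g[\val]$. As it is long normal, we can rename its bound variables so that
\[L_g=\Lambda\vec X_g.\lambda x_{g_1}\dots\lambda x_{g_r}.L',\]
where $g_1,\dots,g_r$ are the children of $g$. We put $\val(X)=X$ for $X\in\vec X_g$. Then $x_{g_i}$ has type $\tau_{g_i}[\val]$ and $L'$ has type $\val(\ell(g))$.

Let $h$ be a hypothesis of the same depth as $g$, so in the other hyperforest, with $x_h$ in the context of $L_g$. We say that $L_g$ \textbf{links} $g$ to $h$ if
\[L'=E\bigl[\,x_h\{\vec T\}\,L_{h_1}\cdots L_{h_{r'}}\{\vec U\}\,\bigr].\]
Here $h_1,\dots,h_{r'}$ are the children of $h$, the types $\vec T$ instantiate $\vec X_h$, and $E$ consists of type abstractions and, in $\F_2$, applications of $\kappa$. This defines the subterms $L_{h_i}$, and we put $\val(\vec X_h)=\vec T$. The link is \textbf{direct} if $E$ contains no $\kappa$. In that case there is an atom $K$ such that
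\begin{equation}\tag{L}\label{link}
\val(\ell(g))=\forall\vec Z.K\qquad\text{and}\qquad\val(\ell(h))\text{ instantiated at }\vec U\text{ is }K.
\end{equation}

The label of a positive goal is bound at a goal, and so is the label of a negative hypothesis. Hence \emph{$\val$ fixes the labels of non-negative goals and of negative hypotheses}.

\begin{Lem}\label{profile}
Let a branch of $L_g$ have profile $(p,v,x_h,q,w)$, with $h$ as above, and end at the neutral term $R$. Then $p\geq\deg g$ and $q\geq\deg h$, and:
\begin{enumerate}
\item[(a)] if $g$ is not negative, then $p=\deg g$, $v$ is empty, no $\kappa$ is crossed, and $R$ has type $\ell(g)$;
\item[(b)] if $h$ is negative, then $q=\deg h$, $w$ is empty, and $R$ has type $\ell(h)$;
\item[(c)] if $g$ is not negative, neither is $h$;
\item[(d)] if $p=\deg g$, $q=\deg h$, and $v$ and $w$ are empty, then $L_g$ links $g$ to $h$.
\end{enumerate}
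\end{Lem}

\begin{pf}
The inequalities and (d) follow from the shapes of $\tau_g$ and $\tau_h$, since $R$ has atomic type. In (a), $L'$ has the atomic type $\ell(g)\neq\top$, so $L'=R$. In (b), $x_h$ reaches the atomic type $\ell(h)$ after $\deg h$ arguments. If (a) and (b) both applied, we would have $\ell(g)=\ell(h)$. This is impossible, because $\ell(h)$ would be bound in the hyperforest that does not contain $g$.
\end{pf}

\subsection*{Copycat property}

\begin{Lem}\label{copycat}
Suppose that $\Pru_k(H)=H$. Let $a$ be a root of $H$, and let $L$ be a long normal term of $\F_k$ with $\Gamma_H\vdash L:\tau_a$ and $\sem L=\sem{x_a}$. Then $L$ has no subterm of type $\top$.
\end{Lem}

\begin{pf}
Take for $H'$ a copy of $H$. Each goal $g$ then has a \emph{twin} $h$ in the other copy. The twin is a hypothesis with the same degree, and it is positive, negative or free just as $g$ is. Let $\rho_0$ be the environment $x\mapsto\hat x$. Call $g$ \emph{ready} if $L_g$ is defined and $\sem{L_g}\rho_0=\hat x_h$. The root goal is ready. Fix a word $\alpha$ that is not eventually periodic.

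\medskip
\emph{Claim 1. Let $g$ be ready, and suppose the branch of $L_g$ selected by $\alpha$ has a variable or $\star$ as its head. Then $L_g$ links $g$ to its twin $h$, and the children of $h$ are ready.}

Let the profile be $(p,v,z,q,w)$. Choose $s$ with distinct entries, beginning with $\hat y_1,\dots,\hat y_p$, where the $y_i$ are the variables abstracted along the branch. Then $\rho'=\rho_0$ in \eqref{eval}, and the result must be $(x_h,\alpha,s)$. So $z=x_h$, and as $(\alpha,s)$ is generic, $p=q$ and $|v|=|w|$. One of (a) and (b) in lemma~\ref{profile} applies, and either gives the premises of (d). Comparing the first entries of the two stacks shows that the children of $h$ are ready.

\medskip
Call a variable $X$ \emph{anchored} if $\val(X)$ has the form $\forall\vec Z.Y$ with $Y$ a variable.

\medskip
\emph{Claim 2. If a positive goal is linked to its twin $h$, then $\ell(h)$ is anchored. If $L_g$ is defined and $g$ is non-negative or has an anchored label, then $L_g$ has a single branch, which meets no constant.}

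The first link is direct by (a), and by \eqref{link} an instance of $\val(\ell(h))$ is a variable. This proves the first part. In the second, $L'=\Lambda\vec Z.R$, where $R$ has an atomic type other than $\top$. A fully applied constant has type $\top$, so the head of $R$ is a variable.

\medskip
We now show that every goal in the tree of $a$ or in its copy is directly linked to its twin. Note that the positive occurrences of the label of a negative goal are hypotheses.
\begin{itemize}
\item For $k=1$, the only constant is $\star$. Claim 1 applies at every goal, by induction on depth, and all links are direct.
\item For $k=2$, branches pass through $\kappa$, so claim 1 again applies at every goal. The label of a negative goal has a positive occurrence, since $\Pru_2(H)=H$. By claim 2 it is anchored, and all links are direct.
\item For $k=3$, every node is live. We use induction on the least $r$ such that the goal $g$ belongs to $\Phi^r(\emptyset)$, which is the same for twins. The parent of $g$, if any, has already been linked, so $g$ is ready. If $g$ is negative, a positive occurrence of $\ell(g)$ has already been linked, so $\ell(g)$ is anchored. By claim 2 the branch of $L_g$ meets no constant, and claim 1 gives a direct link.
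\end{itemize}
Thus $L$ consists entirely of direct links between twins. By (a) and (b), each maximal neutral subterm has a label as its type, and no label is $\top$. Any subterm of type $\top$ would be a maximal neutral subterm, so there is none.
\end{pf}

\subsection*{Proof of proposition~\ref{rigid}}

By lemma~\ref{chain} it suffices to treat one replacement. Let $C[P]$ and $C[P']$ be Church terms of type $\tau_a$ in $\Gamma_H$, with $P$ and $P'$ of type $\top$. Assume that $\sem{C[P]}=\sem{x_a}$. We show that $\sem{C[P']}=\sem{x_a}$.

Let $\vec X$ and $\vec y:\vec B$ be the variables that $C$ binds above its hole. Take a fresh variable $z:\forall\vec X.(\vec B\to\top)$, and let $K$ be a long normal form of $C[z\{\vec X\}\vec y]$. Then
\[\sem{C[P]}=\sem{K[\Lambda\vec X.\lambda\vec y.P/z]}\qquad\text{and}\qquad\sem{C[P']}=\sem{K[\Lambda\vec X.\lambda\vec y.P'/z]}.\]
Suppose that $z$ occurs in $K$. The outermost maximal neutral subterms with head $z$ have type $\top$. Perform the first substitution and put each of these subterms in long normal form. The result is a long normal term that denotes $\sem{x_a}$ and has a subterm of type $\top$. This contradicts lemma~\ref{copycat}. So $z$ does not occur in $K$, and $\sem{C[P']}=\sem K=\sem{C[P]}$.\hfill$\Box$

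\section{Inverse terms give a Curry-isomorphism}\label{appinverse}

We prove proposition~\ref{inverse}. The set-up of appendix~\ref{apprigid} applies to the family $(M_b)$ and, with $H$ and $H'$ exchanged, to the family $(N_a)$. Each node is a goal for one family and a hypothesis for the other. The terms are plain, so all links are direct.

\subsection*{Construction of the bijection}

We build an isomorphism of forests $f:H\to H'$ level by level. It will have two properties: $n$ and $f(n)$ are linked in both families, and $n$ is negative iff $f(n)$ is.

Call $d\in\DD$ \emph{$e$-old} if each value $d(\alpha,s)$ is either $\Omega$ or a triple whose first component is $x_n$ for a node $n$ of depth less than $e$. An environment is $e$-old if all its values are.

At depth $e$ we are given two sets of nodes $I$ and $J$. They are the two sets of roots, or the sets of children of two nodes already matched. Let $P$ be the family in which the nodes of $I$ are goals, with subterms $P_i$. Let $Q$ be the other family, with subterms $Q_j$ for $j\in J$. We maintain the following invariant, together with the symmetric statement $(*_I)$, which may use other environments.
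\begin{quote}
$(*_J)$\quad There are $e$-old environments $\rho$ and $\sigma$ such that $\sem{Q_j}\sigma^+=\hat x_j$ for all $j\in J$, where $\rho^+=\rho[x_j\mapsto\hat x_j]_{j\in J}$ and $\sigma^+=\sigma[x_i\mapsto\sem{P_i}\rho^+]_{i\in I}$.
\end{quote}
At depth $0$ both statements hold by assumption, with the environments constantly equal to $\Omega$.

\medskip
\emph{Heads.} Evaluate $(*_J)$ at any word and at the stack $\Omega\Omega\cdots$, using \eqref{eval}. If the selected branch of $Q_j$ had as its head $\star$ or a variable abstracted along the branch, the result would be $\Omega$. If the head were any other variable outside $\{x_i\mid i\in I\}$, the result would be $\Omega$ or would begin with the variable of a node of depth less than $e$. Both are excluded. So every branch of every $Q_j$ has a head $x_i$ with $i\in I$.

By $(*_I)$, every branch of every $P_i$ likewise has a head $x_j$ with $j\in J$. In particular $\rho^+$ and $\sigma^+$ are $(e+1)$-old.

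\medskip
\emph{Links.} Fix $j\in J$ and evaluate $(*_J)$ at a generic pair. We follow a branch of $Q_j$, of profile $(p,v,x_i,q,w)$, and then a branch of $P_i$, of profile $(p',v',x_{j'},q',w')$. The result begins with $x_{j'}$, so $j'=j$. The total shifts vanish:
\[p+p'=q+q'\qquad\text{and}\qquad|v|+|v'|=|w|+|w'|.\]
By lemma~\ref{profile}(c), applied to both branches, $i$ is negative iff $j$ is.
\begin{itemize}
\item If neither is negative, then $p=\deg j$, $p'=\deg i$, and $v$ and $v'$ are empty. Since $q\geq\deg i$ and $q'\geq\deg j$, these two inequalities are equalities. Also $w$ and $w'$ are empty.
\item If both are negative, then $q=\deg i$, $q'=\deg j$, and $w$ and $w'$ are empty. Since $p\geq\deg j$ and $p'\geq\deg i$, these two inequalities are equalities. Also $v$ and $v'$ are empty.
\end{itemize}
In either case $Q_j$ links $j$ to $i$, and $P_i$ links $i$ to $j$. By $(*_I)$, each $i\in I$ is likewise linked in both families to some $j\in J$. A goal is linked to at most one hypothesis, so we obtain a bijection between $I$ and $J$.

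\medskip
\emph{Next level.} Let $i$ and $j$ be matched, with sets of children $I'$ and $J'$. Up to erasure,
\[Q_j=\lambda(x_{j'})_{j'\in J'}.\,x_i\,(Q_{i'})_{i'\in I'}\qquad\text{and}\qquad P_i=\lambda(x_{i'})_{i'\in I'}.\,x_j\,(P_{j'})_{j'\in J'}.\]
Evaluate $(*_J)$ on a stack that begins with the elements $\hat x_{j'}$, and compare the first entries of the resulting stacks. With $\sigma'=\sigma^+[x_{j'}\mapsto\hat x_{j'}]_{j'\in J'}$, we get
\[\sem{P_{j'}}\,\rho^+\bigl[x_{i'}\mapsto\sem{Q_{i'}}\sigma'\bigr]_{i'\in I'}=\hat x_{j'}\qquad\text{for all }j'\in J'.\]
This is $(*_{J'})$, with the two families exchanged and with the $(e+1)$-old environments $\sigma^+$ and $\rho^+$. In the same way $(*_I)$ gives $(*_{I'})$. This completes the construction of $f$.

\subsection*{Curry-isomorphism}

The situation is symmetric in $H$ and $H'$, so each statement proved for $f$ holds for $f^{-1}$ too.

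Let $n\in H$ be free. Then $f(n)$ is not negative. In the family where $f(n)$ is a goal, $\val$ fixes both labels, so \eqref{link} gives $\ell(f(n))=\ell(n)$. Hence $f(n)$ is free, with the same label.

Let $X$ be an active variable of $H$, with binder $m$ and a negative occurrence $n$. Then $f(n)$ is a negative occurrence of a variable $Y$, with binder $m'$. Work in the family where $n$ is a hypothesis. There $m$ is a goal, $m'$ is a hypothesis and $\val(X)=X$. By \eqref{link},
\[\val(Y)=\forall\vec Z.X.\]
Now $\val(Y)$ is a type argument in the link from $f^{-1}(m')$ to $m'$, and $X$ is introduced by a type abstraction at the goal $m$. Both $m$ and $f^{-1}(m')$ are ancestors of $n$. For $X$ to be in scope, the depth of $m$ must be at most that of $m'$. The other family gives the reverse inequality, so $m'=f(m)$.

Staying in the first family, let $f(n')$ be any occurrence of $Y$.
\begin{itemize}
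\item If $f(n')$ is negative, it is a goal and $n'$ is a negative hypothesis. So $\val$ fixes $\ell(n')$, and \eqref{link} gives $\val(Y)=\forall\vec Z.\ell(n')$. Hence $\ell(n')=X$.
\item If $f(n')$ is positive, it is a hypothesis and $n'$ is a non-negative goal. So $\val$ fixes $\ell(n')$, and by \eqref{link} this atom is an instance of $\forall\vec Z.X$. Hence again $\ell(n')=X$.
\end{itemize}
Every occurrence of $Y$ is therefore the image of an occurrence of $X$, and the converse holds by symmetry. So $f$ is a Curry-isomorphism.\hfill$\Box$

\end{document}
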